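\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\UU}{{\mathcal U}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[GENERATED JACOBIAN EQUATIONS]
{A DIRECT PROOF OF CLASSICAL SOLVABILITY FOR GENERATED JACOBIAN EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Abstract.
\vspace{0.3cm}

We give a short proof of Trudinger's classical existence theorem for the second boundary value problem for generated Jacobian equations, under the strict condition A3 and without monotonicity assumptions. Second derivatives are bounded by a concavity maximum principle applied to the generalized solution itself. This removes the auxiliary Dirichlet problems of the earlier proofs, along with their boundary estimates and comparison arguments.

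\section{Introduction}

The purpose of this paper is to simplify the proof of Theorem 1.1 in Trudinger \cite{T2}, which extends the regularity theorem of Ma, Trudinger and Wang \cite{MTW} from cost functions to generating functions. We first recall the setting.

Let $\Gamma\subset\RR^n\times\RR^n\times\RR$ be a domain whose fibres over the first two factors are intervals. A \emph{generating function} is a function $g=g(x,y,z)$ on $\Gamma$ with $g_z<0$. As usual in the classical theory \cite{T1,T3}, we take $g\in C^4(\Gamma)$. The \emph{dual} function $g^*$ is given by $g(x,y,g^*(x,y,t))=t$. It is decreasing in $t$. We set
\begin{gather*}
P(x,y,t)=g_x(x,y,g^*(x,y,t)),\qquad Q=-g_y/g_z,\\
E=g_{xy}-g_z^{-1}g_{xz}\otimes g_y,
\end{gather*}
so that $g^*_y=Q$, $P_y=E$ and $Q_x=-E^t/g_z$. The basic conditions are these.

\begin{itemize}
\item[{\bf A1}:] For each $x$, the map $(y,z)\mapsto(g,g_x)(x,y,z)$ is injective.
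\item[{\bf A1*}:] For each $(y,z)$, the map $x\mapsto Q(x,y,z)$ is injective.
\item[{\bf A2}:] $E$ is invertible throughout $\Gamma$.
\end{itemize}

\noindent On the open set $\UU=\{(x,g,g_x)\mid(x,y,z)\in\Gamma\}$ we can then define $Y$, $Z$ and $A$, as functions of $(x,t,p)$, by
$$g(x,Y,Z)=t,\qquad g_x(x,Y,Z)=p,\qquad A=g_{xx}(x,Y,Z).$$

\begin{itemize}
\item[{\bf A3}:] $A_{ij}^{kl}\xi_i\xi_j\eta_k\eta_l>0$ for all nonzero $\xi\perp\eta$, where $A_{ij}^{kl}=D_{p_kp_l}A_{ij}$.
\end{itemize}

For $u\in C^2$ write $Tu=Y(\cdot,u,Du)$ and $w[u]=D^2u-A(\cdot,u,Du)$, so that $DTu=E^{-1}w[u]$. We call $u$ \emph{elliptic} if $w[u]>0$. Given positive densities $f,f^*$ on bounded domains $\Om,\Om^*\subset\RR^n$, the \emph{second boundary value problem} is
\begin{gather}
\det[D^2u-A(\cdot,u,Du)]=B(\cdot,u,Du)\quad\text{in }\Om,\label{eq}\\
Tu(\Om)=\Om^*,\label{bvp}
\end{gather}
where $B=|\det E(x,Y,Z)|\,f(x)/f^*(Y)$.

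The functions $g(\cdot,y,z)$ are called \emph{$g$-affine}. A function is \emph{$g$-convex} in $\Om$ if at each point it agrees with a $g$-affine function lying below it throughout $\Om$. A set is \emph{$g$-convex} with respect to $(y,z)$ if its image under $Q(\cdot,y,z)$ is convex, and \emph{$g^*$-convex} with respect to $(x,t)$ if its image under $P(x,\cdot,t)$ is convex.

In the last condition we include the standing assumption of \cite{T2} on $\Gamma$. The number $d$ is the diameter of $\Om$ measured by curves in $\Om$. This is its meaning in \cite{T2}; see \cite[Remark 4.1]{T3}.

\begin{itemize}
\item[{\bf A5}:] There are domains $U\supset\bar\Om$, $V\supset\bar\Om^*$, an interval $J_0=(m_0,M_0)$, possibly infinite, and a positive constant $K_0<(M_0-m_0)/2d$, such that $g^*$ is defined on $U\times V\times J_0$ and
$$U\times V\times g^*(U\times V\times J_0)\subset\Gamma,\qquad |P|\le K_0\ \text{ on }\bar\Om\times\bar\Om^*\times J_0.$$
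\end{itemize}

\begin{thm}[Trudinger \cite{T2}]\label{main}
Let $g$ satisfy A1, A2, A1*, A3 and A5. Let $f\in C^{1,1}_{\rm loc}(\Om)$ and $f^*\in C^{1,1}_{\rm loc}(\Om^*)$ be bounded between positive constants, with $\int_\Om f=\int_{\Om^*}f^*$. Put $K_1=K_0d$, let $x_0\in\Om$ and $m_0+K_1<u_0<M_0-K_1$, and put $J_1=(u_0-K_1,u_0+K_1)$. Suppose that
\begin{itemize}
\item[(i)] $\Om^*$ is $g^*$-convex with respect to all $(x,t)\in\Om\times J_1$;
\item[(ii)] $\Om$ is $g$-convex with respect to all $y\in\Om^*$, $z\in g^*(\Om,y,J_1)$.
\end{itemize}
Then \eqref{eq}, \eqref{bvp} has a $g$-convex, elliptic solution $u\in C^3(\Om)$ with $u(x_0)=u_0$. Moreover $Tu$ is a diffeomorphism of $\Om$ onto $\Om^*$.
\end{thm}

The proof in \cite{T2} follows the scheme of \cite{MTW,T1}, which is also used in Rankin's thesis \cite{Ra}. There one solves Dirichlet problems in small balls, with smooth boundary values approximating a generalized solution. This takes second derivative estimates up to the boundary and the method of continuity. An interior Pogorelov type estimate gives a smooth limit, and a comparison argument identifies the limit with the generalized solution. The interior estimate has a geometric derivation in optimal transportation \cite{BLMR}, again for smooth solutions. The alternative route of \cite{JT,T3} uses global estimates and degree theory in smooth, uniformly convex domains.

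We replace this scheme by one maximum principle argument, which proves the following local result. Viscosity solutions are defined in Section 3.

\begin{thm}\label{reg}
Let $\UU_0\subset\RR^n\times\RR\times\RR^n$ be open. Let $A\in C^2(\UU_0)$ be any symmetric matrix function satisfying A3, and let $B\in C^{1,1}_{\rm loc}(\UU_0)$ be positive. Then every locally semiconvex viscosity solution of \eqref{eq} is an elliptic $C^3$ solution.
\end{thm}

The idea is to show that $(r^2-|x|^2)^{-2}-u$ is convex in a small ball $B_r$. We do this with Korevaar's concavity function \cite{Ko}. Convexity and semiconcavity of viscosity solutions were studied by related methods in \cite{ALL,IL}. A three-point maximum principle with a movable middle point was recently used by Hung, Liu and Trudinger \cite{HLT} to obtain interior estimates for fully nonlinear equations, including the Monge-Amp\`ere equation. Our observation is that moving the middle point supplies a large second derivative in the one direction which A3 does not control.

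Section 2 contains the convexity theory that we need, which is short because A3 is strict. In Section 3 we construct a generalized solution and show that it is a viscosity solution. Both theorems are proved in Section 4. We do not treat the separate results of \cite{T2} under the weak condition A3w.

No result on generated Jacobian equations or optimal transportation is assumed. Besides elementary convex analysis and linear Schauder theory \cite{GT}, we use two standard facts.

\begin{itemize}
\item[{\bf F1}:] (Aleksandrov, Jensen; \cite[Theorem A.2, Lemma A.3]{CIL}.) A semiconvex function $\Phi$ has a second order Taylor expansion almost everywhere. Each local maximum point is a limit of such points, which may be chosen outside any given null set, along which $D\Phi\to0$ and $D^2\Phi\le o(1)I$.
\item[{\bf F2}:] (Evans, Krylov, Caffarelli; \cite[Theorems 6.6, 8.1]{CC}.) Let $\mathcal F$ be a concave, uniformly elliptic function of symmetric matrices, and let $a,b$ be Lipschitz. Then viscosity solutions of $\mathcal F(D^2u-a(x))=b(x)$ are in $C^{2,\alpha}_{\rm loc}$ for some $\alpha>0$.
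\end{itemize}

\section{Convexity theory}

In this section and the next we assume the hypotheses of Theorem \ref{main}. Limits of convex sets are convex, so (i) and (ii) remain true when $\Om,\Om^*,J_1$ are replaced by their closures. The gradient bound in A5 enters only through the functions $\ell_y=g(\cdot,y,g^*(x_0,y,u_0))$, which satisfy
\begin{equation}\label{height}
\ell_y(\Om)\subset J_1\qquad\text{for }y\in\Om^*.
\end{equation}
Indeed $P$ is an open map in $y$, so $|P(\cdot,y,\cdot)|\le K$ on $\bar\Om\times\bar J_1$ for some $K<K_0$. Since $D\ell_y=P(\cdot,y,\ell_y)$, the function $\ell_y$ cannot reach $\partial J_1$ along a curve in $\Om$ from $x_0$ of length less than $K_1/K$, and $K_1/K>d$.

A \emph{dual pair} consists of continuous functions $u:\bar\Om\to\bar J_1$ and $v:\bar\Om^*\to\RR$ with
$$u(x)=\max_{y\in\bar\Om^*}g(x,y,v(y)),\qquad v(y)=\max_{x\in\bar\Om}g^*(x,y,u(x)).$$
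Let $\Sigma\subset\bar\Om\times\bar\Om^*$ be the compact set where $u(x)=g(x,y,v(y))$. For $(x,y)\in\Sigma$ we write $y\in T(x)$ and $x\in T^*(y)$. The function $u$ is $g$-convex. As the maximum of a compact family of $C^2$ functions, it is locally semiconvex in $\Om$, with subdifferential
\begin{equation}\label{hull}
\partial u(x)=\operatorname{conv}P(x,T(x),u(x)).
\end{equation}
Hence $T(x)=\{Tu(x)\}$ wherever $u$ is differentiable. Thus $T$, and likewise $T^*$, is single valued almost everywhere. (The boundaries $\partial\Om$, $\partial\Om^*$ are null sets by (i) and (ii).) We call the pair a \emph{generalized solution} if
\begin{equation}\label{mass}
\int_{T(\omega)}f^*=\int_\omega f,\qquad \int_{T^*(\omega^*)}f=\int_{\omega^*}f^*
\end{equation}
for all $\sigma$-compact sets $\omega\subset\bar\Om$, $\omega^*\subset\bar\Om^*$.

A \emph{$g$-segment} with respect to $(y,z)$ is a nonconstant curve $\gamma(s)$ for which $Q(\gamma(s),y,z)$ is affine in $s$. Given $(\bar x,t,p)\in\UU$ and $\eta\ne0$, we consider the \emph{pencil} of $g$-affine functions
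$$g_\tau=g(\cdot,y_\tau,z_\tau),\qquad (y_\tau,z_\tau)=(Y,Z)(\bar x,t,p+\tau\eta).$$
At $\bar x$ the function $g_\tau$ has value $t$, gradient $p+\tau\eta$ and Hessian $A(\bar x,t,p+\tau\eta)$. Since $z_\tau=g^*(\bar x,y_\tau,t)$, we have
\begin{equation}\label{psi}
\psi_\tau:=\partial_\tau g_\tau=-g_z(\cdot,y_\tau,z_\tau)\,[Q(\cdot,y_\tau,z_\tau)-Q(\bar x,y_\tau,z_\tau)]\cdot\dot y_\tau,
\end{equation}
where $\dot y_\tau=E^{-1}\eta$. So if $\gamma$ is a $g$-segment with respect to $(y_\tau,z_\tau)$ and $\gamma(0)=\bar x$, then
\begin{equation}\label{ray}
\psi_\tau(\gamma(s))=\frac{g_z(\gamma(s),y_\tau,z_\tau)}{g_z(\bar x,y_\tau,z_\tau)}\;s\,\gamma'(0)\cdot\eta .
\end{equation}

\begin{lem}\label{pencil}
{\rm(a)} Suppose the pencil is defined for $0\le\tau\le1$. Let $\gamma$ be a $g$-segment with respect to $(y_0,z_0)$, with $\gamma(0)=\bar x$ and $\gamma'(0)\perp\eta$. Then $g_1>g_0$ at $\gamma(s)$ for all small $s\neq0$.

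{\rm(b)} With the roles of $x$ and $y$ exchanged, $g^*$ satisfies A1, A2, A1* and A3.
\end{lem}

\begin{lem}\label{support}
For any dual pair and any $x\in\Om$, $\partial u(x)=P(x,T(x),u(x))$.
\end{lem}

\begin{lem}\label{onto}
Any generalized solution with $u(x_0)=u_0$ satisfies $T(\Om)=\Om^*$.
\end{lem}

Lemma \ref{pencil}(b) is Theorem 3.1 of \cite{T1}. We prove it by reading A3 as a mixed fourth derivative, as in \cite{Loe,KM}; see also \cite{LoT}. Lemma \ref{support} is Loeper's property \cite{Loe}, extended to generating functions in \cite{T1,T2}, and the device of varying $z$ in its proof comes from \cite{T2}. Lemma \ref{onto} adapts Loeper's tube argument \cite{Loe}. For related boundary results in optimal transportation see \cite{FKM,HW}.

\begin{proof}[Proof of Lemma \ref{pencil}]
Put $\xi=\gamma'(0)$ and $h(s,\tau)=(g_\tau-g_0)(\gamma(s))$. Then $h=h_s=0$ for $s=0$, and by \eqref{ray}, $h=h_\tau=0$ for $\tau=0$. The function
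$$h_{ss}(0,\tau)=[A_{ij}(\bar x,t,p+\tau\eta)-A_{ij}(\bar x,t,p)]\xi_i\xi_j+\tau\eta\cdot\gamma''(0)$$
therefore vanishes at $\tau=0$ together with its derivative. It is strictly convex by A3, so $h_{ss}(0,1)>0$. This proves (a).

The same identities show, without using A3, that $h=(\kappa/4+o(1))s^2\tau^2$ near the origin, where $\kappa=A^{kl}_{ij}(\bar x,t,p)\xi_i\xi_j\eta_k\eta_l$. Passing to $g^*$ exchanges $P$ with $Q$, so it exchanges A1 with A1* and preserves A2. For $g^*$, the curve $y_\tau$ is a segment with velocity $\xi^*=E^{-1}\eta$. The functions $g^*(\gamma(s),\cdot,g_0(\gamma(s)))$ form a pencil through $(y_0,z_0)$ with direction $\eta^*=-E^t\xi/g_z$. As $(\xi,\eta)$ runs through all nonzero orthogonal pairs, so does $(\xi^*,\eta^*)$. The counterpart of $h$ is
\begin{align*}
h^*&=g^*(\gamma,y_\tau,g_0(\gamma))-z_\tau\\
&=g^*(\gamma,y_\tau,g_0(\gamma))-g^*(\gamma,y_\tau,g_\tau(\gamma))=(|g^*_t|+o(1))\,h.
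\end{align*}
Hence $\kappa^*=|g_t^*|\kappa>0$, which proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{support}]
Let $p\in\partial u(x)$. By \eqref{hull} and (i), $p=P(x,y,u(x))$ for some $y\in\bar\Om^*$. Put $H=g^*(\cdot,y,u)$ on $\bar\Om$. Suppose that $y\notin T(x)$, so that $H(x)<v(y)=H(x')$ for some $x'\in\bar\Om$.

For $\min H\le z\le H(x)$, let $\gamma_z$ be the $g$-segment from $x$ to $x'$ with respect to $(y,z)$. By (ii) it lies in $\bar\Om$, and it depends continuously on $z$. The quantity $\min_{\gamma_z}H-z$ is nonnegative for $z=\min H$ and nonpositive for $z=H(x)$. Fix $z$ where it vanishes, and put $g_0=g(\cdot,y,z)$. Then $u\le g_0$ on $\gamma_z$, with equality at a point $\bar x\ne x'$.

For each $\bar y\in T(\bar x)$, the function $g_1=g(\cdot,\bar y,v(\bar y))$ satisfies
\begin{equation}\label{below}
g_1\le u\le g_0\ \text{ on }\gamma_z,\qquad g_1(\bar x)=g_0(\bar x).
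\end{equation}
We have $\bar y\ne y$, because $H(\bar x)=z<v(y)$. So $\eta=D(g_1-g_0)(\bar x)\neq0$ by A1. Let $\xi$ be the velocity of $\gamma_z$ at $\bar x$. If $\bar x\ne x$, then $\xi\cdot\eta=0$ by \eqref{below}. If $\bar x=x$, then $Dg_0(x)=p$, so by \eqref{hull} we may choose $\bar y$ with $\xi\cdot\eta\ge0$, and \eqref{below} again gives $\xi\cdot\eta=0$. By (i), the pencil through $(\bar x,u(\bar x))$ from $g_0$ to $g_1$ is defined. Now Lemma \ref{pencil}(a) contradicts \eqref{below}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{onto}]
Since $\Sigma$ projects onto $\bar\Om^*$, it suffices to show that it meets neither $\partial\Om\times\Om^*$ nor $\Om\times\partial\Om^*$.

Suppose that $(\bar x,\bar y)\in\Sigma$ with $\bar x=0\in\partial\Om$ and $\bar y\in\Om^*$. Put $t=u(0)$ and $p=P(0,\bar y,t)$. A supporting hyperplane to one of the convex sets in (ii) gives a vector $\eta\ne0$ such that $\gamma'(0)\cdot\eta\le0$ for every $C^1$ curve $\gamma$ in $\bar\Om$ starting at $0$. Take $\eta$ so short that the corresponding pencil has $y_\tau\in\Om^*$ for $0\le\tau\le3$. By (ii), any other point of $\bar\Om$ is joined to $0$ by a $g$-segment in $\bar\Om$ with respect to $(y_\tau,z_\tau)$. So \eqref{ray} gives $\psi_\tau\le0$ on $\bar\Om$. We claim that, for some $c>0$,
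\begin{equation}\label{quad}
\psi_\tau(x)\le-c|x|^2\qquad\text{for }x\in\bar\Om,\ 0\le\tau\le2.
\end{equation}
By Taylor's formula,
$$\psi_\tau(x)\le\psi_\tau(x)-\psi_3(x)=-\frac12\int_\tau^3A^{kl}_{ij}(0,t,p+s\eta)x_ix_j\eta_k\eta_l\,ds+O(|x|^3).$$
By A3, this proves \eqref{quad} for small $x$ in a cone $|x\cdot\eta|\le\epsilon|x|$. For small $x$ outside the cone it follows from $0\ge\psi_\tau(x)=x\cdot\eta+O(|x|^2)$. Then \eqref{ray} shows that $\psi_\tau<0$ on all of $\bar\Om\setminus\{0\}$, and compactness gives \eqref{quad}.

Since $g_0\le u$, integration gives $g_\tau\le u-c|x|^2$ on $\bar\Om$ for $1\le\tau\le2$. Let $p'$ lie within a small distance $\rho$ of the segment $[p+\eta,p+2\eta]$, and let $(y,z)=(Y,Z)(0,t,p')$. Then $v(y)\ge g^*(0,y,t)=z$. By \eqref{psi}, the derivative of $g(x,y,z)$ with respect to $p'$ is $O(|x|)$. Hence, for a suitable $\tau\in[1,2]$, each $x\in T^*(y)$ satisfies
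$$u(x)\le g(x,y,z)\le g_\tau(x)+C\rho|x|\le u(x)-c|x|^2+C\rho|x|,$$
and so $|x|\le C\rho/c$. These points $y$ fill a subset of $\Om^*$ of measure at least $c'\rho^{n-1}$. Thus \eqref{mass} gives $\rho^{n-1}\le C'\rho^n$, which is false for small $\rho$.

Now suppose that $(\bar x,\bar y)\in\Sigma$ with $\bar x\in\Om$ and $\bar y\in\partial\Om^*$. By Lemma \ref{pencil}(b) the same argument applies to $g^*$ and $v$, provided $\bar\Om^*$ is $g^*$-convex with respect to $(x,g(x,\bar y,v(\bar y)))$ for $x$ near $\bar x$. These heights are at most $u(x)\le u_0+K_1$, and they tend to $u(\bar x)$ as $x\to\bar x$. So (i) yields a contradiction whenever $u(\bar x)>u_0-K_1$. In particular $T(x_0)\subset\Om^*$. Taking $y\in T(x_0)$ in \eqref{height}, we get $u\ge\ell_y>u_0-K_1$ throughout $\Om$, which completes the proof.
\end{proof}

\section{Existence}

We obtain a generalized solution by the usual discrete approximation, as in \cite{CO,T1}.

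\begin{lem}\label{exist}
There is a generalized solution with $u(x_0)=u_0$.
\end{lem}

\begin{proof}
Take distinct points $x_0,x_1,\dots,x_N\in\Om$, the first being the given one, and weights $\nu_i>0$ with sum $\int f$. For $t=(t_0,\dots,t_N)\in\bar J_1^{N+1}$ with $t_0=u_0$, put
$$v_t(y)=\max_i g^*(x_i,y,t_i).$$
Let $\mu_i(t)$ be the integral of $f^*$ over the cell where the $i$th function attains the maximum. Where two of these functions agree, their gradients differ by A1*. So the cells overlap in null sets, the $\mu_i$ are continuous, and $\sum\mu_i=\sum\nu_i$.

Consider the compact set of those $t$ with $\mu_i(t)\le\nu_i$ for all $i\ge1$. It is nonempty: if $t_i=u_0+K_1$ for all $i\geq1$, these $\mu_i$ vanish by \eqref{height}. Choose $t$ in this set with $\sum t_i$ least. No $t_i$ equals $u_0-K_1$, since \eqref{height} would then give $\mu_0=0$, whereas $\mu_0\ge\nu_0$. If $\mu_i<\nu_i$ for some $i\ge1$, we could therefore lower $t_i$ slightly and stay in the set, because no other $\mu_j$ would increase. Hence $\mu_i=\nu_i$ for all $i$.

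Put $u_t(x)=\max_{y\in\bar\Om^*}g(x,y,v_t(y))$. Each cell is nonempty, so $u_t(x_i)=t_i$. Sending the $i$th cell to $x_i$ defines a measure $\pi_t$ on $\bar\Om\times\bar\Om^*$ with marginals $\sum\nu_i\delta_{x_i}$ and $f^*dy$, for which
$$\int[u_t(x)-g(x,y,v_t(y))]\,d\pi_t=0.$$

Now let $\sum\nu_i\delta_{x_i}$ tend weakly to $f\,dx$. The functions $v_t$ are equicontinuous, and by A5 the points $(x,y,v_t(y))$ stay in a compact subset of $\Gamma$. Along a subsequence, $v_t\to v$ and $u_t\to u=\max_yg(\cdot,y,v(y))$ uniformly, and $\pi_t\to\pi$ weakly. Then $u(x_0)=u_0$. The measure $\pi$ has marginals $f\,dx$ and $f^*dy$ and is carried by the compact set $\Sigma=\{u(x)=g(x,y,v(y))\}$. In particular $\Sigma$ projects onto $\bar\Om$ and $\bar\Om^*$.

If $(x_0,y')$ and $(x,y)$ lie in $\Sigma$, then $\ell_{y'}(x)\le u(x)\le\ell_y(x)$, the second inequality because $v(y)\ge g^*(x_0,y,u_0)$. So $u(\bar\Om)\subset\bar J_1$ by \eqref{height}, and $(u,v)$ is a dual pair. Finally, as $T^*$ is single valued almost everywhere,
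$$\int_\omega f=\pi(\omega\times\bar\Om^*)=\pi(\bar\Om\times T(\omega))=\int_{T(\omega)}f^*.$$
The other half of \eqref{mass} follows in the same way.
\end{proof}

We call $(p,M)$ an \emph{upper} (\emph{lower}) \emph{jet} of a function $u$ at $x$ if it is a limit of pairs $(D\phi_k,D^2\phi_k)(x_k)$, where $x_k\to x$ and $\phi_k\in C^2$ touches $u$ locally from above (below) at $x_k$. If $u$ is semiconvex, then $p\in\partial u(x)$ in either case. A locally semiconvex $u$ is a \emph{viscosity solution} of \eqref{eq} if $(x,u(x),\partial u(x))\subset\UU_0$ for all $x$ and, with $w=M-A(x,u(x),p)$,
\begin{align}
&w>0\ \text{ and }\ \det w\ge B(x,u(x),p)&&\text{for every upper jet},\label{sub}\\
&\det w\le B(x,u(x),p)&&\text{for every lower jet with }w>0.\label{super}
\end{align}
The next lemma is proved as for the standard Monge-Amp\`ere equation; compare \cite{Gu}.

\begin{lem}\label{visc}
The function $u$ of Lemma \ref{exist} is a viscosity solution of \eqref{eq} in $\Om$, with $\UU_0=\{(x,t,p)\in\UU\mid x\in\Om,\ Y\in\Om^*\}$.
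\end{lem}

\begin{proof}
Lemmas \ref{support} and \ref{onto} give $(x,u(x),\partial u(x))\subset\UU_0$. By continuity we need only consider a function $\phi\in C^2$ touching $u$ at $x$ itself. If it touches from above, it also touches a $g$-affine support from above, so $w[\phi](x)\ge0$. In both cases, after adding $\pm\epsilon|\cdot-x|^2$, we may thus assume that the contact is strict and $w[\phi](x)>0$.

Put $\phi_\delta=\phi-\delta$ for contact from above, and $\phi_\delta=\phi+\delta$ for contact from below. Since $w[\phi](x)>0$, there is a small closed ball $N$ about $x$ with the following properties for all small $\delta>0$. The map $T\phi_\delta$ is a diffeomorphism of $N$ into $\Om^*$, and any $g$-affine function tangent to $\phi_\delta$ at a point of $N$ lies below $\phi_\delta$ on $N$. The sets $\omega=N\cap\{|u-\phi|<\delta\}$ are open for small $\delta$ and shrink to $x$.

Suppose the contact is from above, and let $y\in T(\omega)$. The function $g^*(\cdot,y,\phi_\delta)$ exceeds $v(y)$ somewhere in $\omega$ and is at most $v(y)$ on $N\setminus\omega$. So it has a critical point in $\omega$, and there $T\phi_\delta=y$. Thus $T(\omega)\subset T\phi_\delta(\omega)$, and by \eqref{mass},
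\begin{equation}\label{area}
\int_\omega f\le\int_\omega f^*(T\phi_\delta)\,|\det DT\phi_\delta|.
\end{equation}

Suppose the contact is from below, and let $g(\cdot,y,z)$ be tangent to $\phi_\delta$ at a point of $\omega$. The function $g^*(\cdot,y,u)$ exceeds $z$ at that point and is at most $z$ on $N\setminus\omega$. So it has a local maximum at some $x'\in\omega$. Then $P(x',y,u(x'))\in\partial u(x')$, and $y\in T(x')$ by Lemma \ref{support}. Thus $T\phi_\delta(\omega)\subset T(\omega)$, and \eqref{area} is reversed.

Dividing by $|\omega|$ and letting $\delta\to0$ gives \eqref{sub} and \eqref{super}.
\end{proof}

\section{Regularity}

We write $M[\xi]=M_{ij}\xi_i\xi_j$. For points $a_0,a_1$ we put $h=a_1-a_0$ and $a_s=a_0+sh$. Given $\theta\in(0,1)$, a bar denotes the mean $\bar X=(1-\theta)X_0+\theta X_1$. The \emph{concavity function} of a function $F$ is
$$\Phi(a_0,a_1,\theta)=F(a_\theta)-(1-\theta)F(a_0)-\theta F(a_1).$$
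The following lemma is the second derivative test for $\Phi$. For smooth $F$ one takes $S_i=D^2F(a_i)$. The general case follows by the standard regularization of \cite{CIL}.

\begin{lem}\label{three}
Let $F$ be locally semiconcave in an open ball, and let $\Phi$ have a local maximum at $(a_0,a_1,\theta)$, with $0<\theta<1$. Then there are lower jets $(q,S_i)$ of $F$ at $a_i$, $i=0,1$, with the same $q$, such that $\bar S[h]\ge0$. Moreover $(q,\Pi^t\bar S\,\Pi)$ is an upper jet of $F$ at $a_\theta$ for every map $\Pi\zeta=\zeta-l(\zeta)h$, with $l$ a linear functional.
\end{lem}

\begin{proof}
In the first term of $\Phi$, replace $F$ by
$$F^k(x)=\max_{x'}\{F(x')-k|x-x'|^2\},$$
where $x'$ ranges over a small closed ball about $a_\theta$. Near $(a_0,a_1,\theta)$ the resulting functions $\Phi^k$ are semiconvex and converge uniformly to $\Phi$. Apply F1 at a maximum point of $\Phi^k-|\cdot-(a_0,a_1,\theta)|^4$. This gives points $(a_0^k,a_1^k,\theta_k)\to(a_0,a_1,\theta)$ at which $D\Phi^k\to0$ and $D^2\Phi^k\le o(1)I$. We may assume that $F$ has first and second derivatives $(q_i^k,S_i^k)$ at $a_i^k$, and that $F^k$ has first and second derivatives $(q^k,S^k)$ at the corresponding middle point.

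Since $D\Phi^k\to0$, the bounded sequences $q_0^k,q_1^k,q^k$ have a common limit $q$ along a subsequence. The variation $(\theta_k\xi,-(1-\theta_k)\xi,0)$ fixes the middle point and gives $\theta_kS_0^k+(1-\theta_k)S_1^k\ge-o(1)I$. Semiconcavity bounds each $S_i^k$ from above, so both are bounded, and we may assume $S_i^k\to S_i$. Then $(q,S_i)$ is a lower jet at $a_i$.

With $h_k=a_1^k-a_0^k$, the variation $(\xi,\xi,\tau)$ gives
$$S^k[\xi+\tau h_k]\le\bar S[\xi]+o(1)(|\xi|^2+\tau^2),$$
where the cross term $2\tau(q_1^k-q_0^k)\cdot\xi$ is included in the error. Taking $\xi=h_k$, $\tau=-1$ yields $\bar S[h]\ge0$. Taking $\xi=\zeta-l(\zeta)h_k$, $\tau=l(\zeta)$ yields $S^k\le\Pi^t\bar S\,\Pi+o(1)I$. Finally, if a function touches $F^k$ from above at $x$, then a translate of it touches $F$ from above at the maximizing point $x'$, and $|x-x'|=O(1/k)$. This gives the upper jet.
\end{proof}

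\begin{proof}[Proof of Theorem \ref{reg}]
We work near a given point, taken as the origin. Fix a compact neighbourhood $\mathcal K\subset\UU_0$ of the compact convex set $(0,u(0),\partial u(0))$. The positive constants $c,C$ depend on $A$ and $B$ in $\mathcal K$ and on the Lipschitz and semiconvexity constants of $u$ near $0$, but not on the small radius $r$. In $B_r$ put
$$\Psi=(r^2-|x|^2)^{-2},\qquad\lambda=(r^2-|x|^2)^{-3}\ge r^{-6}.$$
Differentiation gives $|D^k\Psi|\le Cr^k(r^2-|x|^2)^{-2-k}$ for $k\le 4$, and
\begin{equation}\label{Psi}
D^2\Psi\ge\lambda I,\qquad|D^3\Psi|+|D^4\Psi|\le Cr^4\lambda^2.
\end{equation}
We claim that $F=\Psi-u$ is convex in $B_r$ when $r$ is small. Suppose not, so that $\sup\Phi>0$.

\vspace{0.2cm}
\noindent\emph{Step 1. The supremum is attained.}
Since $\Psi$ is convex,
\begin{equation}\label{Phi}
\Phi\le(1-\theta)u(a_0)+\theta u(a_1)-u(a_\theta)\le C\theta(1-\theta)|h|.
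\end{equation}
Along a maximizing sequence, $\theta$, $1-\theta$ and $|h|$ therefore stay away from zero. So does $r^2-|a_\theta|^2\ge\theta(1-\theta)|h|^2$. Thus $\Psi(a_\theta)$ is bounded, and as $\Phi>0$, so are $\Psi(a_0)$ and $\Psi(a_1)$. Hence there is an interior maximum point $(a_0,a_1,\theta)$, with $h\ne0$. Let $q,S_0,S_1$ be given by Lemma \ref{three}.

\vspace{0.2cm}
\noindent\emph{Step 2. The three $1$-jets of $u$ lie on an almost straight curve in the $p$ direction.}
For $0\le s\le1$ put $p_s=D\Psi(a_s)-q$, and let $t_s$ be the quadratic polynomial in $s$ which equals $u(a_s)$ at $s=0,\theta,1$. At these three values $p_s\in\partial u(a_s)$. In particular $\eta=p_1-p_0$ satisfies $|\eta|\le C$. We show that the curve $j_s=(a_s,t_s,p_s)$ satisfies
\begin{equation}\label{curve}
|j_s'-(0,0,\eta)|\le Cr^4|\eta|,\qquad |j_s''|+|(D^2\Psi(a_s))''|\le Cr^4|\eta|^2,
\end{equation}
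where primes denote derivatives in $s$.

Write $\lambda_s=\lambda(a_s)$. From $p_s'=D^2\Psi(a_s)h$ and \eqref{Psi},
$$\lambda_s|h|\le|p_s'|,\qquad r^{-6}|h|\le\int_0^1\lambda_s|h|\,ds\le\frac{\eta\cdot h}{|h|}\le|\eta|\le C.$$
Consequently
$$\max|p_s'-\eta|\le\int_0^1|p_s''|\,ds\le Cr^4\int_0^1\lambda_s^2|h|^2ds\le Cr^4\max|p_s'|.$$
For small $r$ this gives $\lambda_s|h|\le|p_s'|\le2|\eta|$. With \eqref{Psi}, all the bounds in \eqref{curve} follow except those for $t_s$. Semiconvexity gives
$$t_\theta\ge t_i+p_i\cdot(a_\theta-a_i)-C|a_\theta-a_i|^2,\qquad i=0,1.$$
Taking the mean, and using \eqref{Phi} with $\Phi>0$, we get
$$0<\tfrac12\theta(1-\theta)\,t_s''=\bar t-t_\theta\le\theta(1-\theta)(\eta\cdot h+C|h|^2).$$
So $|t_s''|\le C|h||\eta|$ and $|t_s'|\le|t_1-t_0|+|t_s''|\le C|h|$. Since $|h|\le r^6|\eta|$, this proves \eqref{curve}.

The curve $j_s$ lies within $Cr^4$ of its chord. By the upper semicontinuity of $\partial u$, it therefore lies in $\mathcal K$ when $r$ is small.

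\vspace{0.2cm}
\noindent\emph{Step 3. Use of A3.}
Put
$$W_s=D^2\Psi(a_s)-A(j_s),\qquad\beta_s=\log B(j_s),\qquad\sigma=\theta(1-\theta)|\eta|^2>0.$$
For small $r$ we have $W_\theta\ge\frac12r^{-6}I$. By \eqref{curve}, $\beta_s'$ has Lipschitz constant at most $C|\eta|^2$, and
$$W_s''=-A^{kl}(j_s)\eta_k\eta_l+O(r^4|\eta|^2),\qquad W_\theta h=\eta+O(r^4|\eta|).$$
Let $H$ be the hyperplane orthogonal to $W_\theta h$. It does not contain $h$. Unit vectors $\xi\in H$ satisfy $|\xi\cdot\eta|\le Cr^4|\eta|$, so A3 gives $W_s''[\xi]\le-c|\eta|^2$ for small $r$. Integrating in $s$, we obtain
\begin{equation}\label{gain}
W_\theta-\bar W\ge c\sigma I\ \text{ on }H,\qquad|W_\theta-\bar W|+|\beta_\theta-\bar\beta|\le C\sigma.
\end{equation}

\vspace{0.2cm}
\noindent\emph{Step 4. Use of the equation.}
For $i=0,1$, the pair $(p_i,D^2\Psi(a_i)-S_i)$ is an upper jet of $u$ at $a_i$. By \eqref{sub}, the matrices $w_i=W_i-S_i$ are positive, with $\log\det w_i\ge\beta_i$. As $\log\det$ is concave, $\log\det\bar w\ge\bar\beta$.

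Let $\Pi$ be the projection onto $H$ along $h$, and put $w=W_\theta-\Pi^t\bar S\,\Pi$. Then $h$ is $w$-orthogonal to $H$, and $w-\bar w=W_\theta-\bar W$ on $H$. Choose a $w$-orthogonal basis of unit vectors $e_1,\dots,e_{n-1}\in H$, $e_n=h/|h|$. By \eqref{gain} and $\bar S[h]\ge0$,
\begin{gather*}
w[e_i]\ge\bar w[e_i]+c\sigma\quad(i<n),\\
w[e_n]=W_\theta[e_n]\ge\tfrac12r^{-6},\qquad \bar w[e_n]\le w[e_n]+C\sigma.
\end{gather*}
In particular $w>0$. By Lemma \ref{three}, $(p_\theta,D^2\Psi(a_\theta)-\Pi^t\bar S\,\Pi)$ is a lower jet of $u$ at $a_\theta$, so \eqref{super} gives $\log\det w\le\beta_\theta$. Using concavity again,
\begin{align*}
-C\sigma\le\bar\beta-\beta_\theta&\le\log\det\bar w-\log\det w\le\operatorname{tr}\big(w^{-1}(\bar w-w)\big)\\
&=\sum_{i=1}^n\frac{\bar w[e_i]-w[e_i]}{w[e_i]}\le C\sigma-c\sigma\sum_{i<n}\frac1{w[e_i]}.
\end{align*}
Dividing by $\sigma$, we find $w[e_i]\ge c$ for $i<n$. Since $|\det(e_1,\dots,e_n)|\le1$, it follows that
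$$C\ge B(j_\theta)\ge\det w\ge\prod_{i=1}^nw[e_i]\ge c\,r^{-6}.$$
This is false for small $r$, and the claim is proved.

\vspace{0.2cm}
\noindent\emph{Step 5. Higher regularity.}
Near $0$, the function $u$ is now both semiconvex and semiconcave, hence $C^{1,1}$. So $a=A(\cdot,u,Du)$ and $b=B(\cdot,u,Du)$ are Lipschitz. By \eqref{sub} and \eqref{super}, almost everywhere $D^2u-a$ is positive with determinant $b$. Its eigenvalues thus lie between positive constants. By the arithmetic-geometric mean inequality, for large $\Lambda$ we have almost everywhere
$$\min\big\{\operatorname{tr}\big(M(D^2u-a)\big)\ \big|\ \Lambda^{-1}I\le M\le\Lambda I,\ \det M=1\big\}=n\,b^{1/n}.$$
This equation is concave and uniformly elliptic. It also holds in the viscosity sense, by F1 applied to $\pm(u-\phi)$ for test functions $\phi$. By F2, $u\in C^{2,\alpha}$ near $0$. Then $a,b\in C^{1,\alpha}$, and the Schauder estimates for difference quotients of \eqref{eq} give $u\in C^{3,\alpha}$ near $0$.
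\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{exist} gives a $g$-convex function $u$ with $u(x_0)=u_0$. By Lemma \ref{visc} it is a viscosity solution of \eqref{eq}, and $B$ is positive and locally $C^{1,1}$ on the set $\UU_0$ defined there. By Theorem \ref{reg}, $u$ is an elliptic solution in $C^3(\Om)$. Hence $T=Tu$ in $\Om$, and Lemma \ref{onto} gives \eqref{bvp}. Ellipticity makes $Tu$ a local diffeomorphism. If it were not injective, $T^*$ would be multivalued on an open set, whereas $T^*$ is single valued almost everywhere.
\end{proof}

\frenchspacing
\end{document}
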